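\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\divop}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bO}{\overline{\Omega}}

\begin{document}

\title[Almost global stability of strong Beltrami fields]{Scalar boundary potentials, flow boxes and the almost global stability of strong Beltrami fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso, Poyato and Soler proved that a radiating strong Beltrami field in an exterior domain can be perturbed into Beltrami fields with nonconstant factor and arbitrarily high H\"older regularity. We give a short proof of their theorem, including the convergence of their Grad--Rubin scheme. The linear step is reduced to one scalar equation on the boundary, whose operator is the square of the Dirichlet-to-Neumann map of the Helmholtz equation plus a compact term. Only the classical theory of that scalar equation is then needed, and the assumption on the Dirichlet spectrum of the obstacle disappears. The transport step is solved in finitely many flow boxes.
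\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{Beltrami field} on a domain of $\RR^3$ is a solution of
\begin{equation}\label{beltrami}
\curl u=fu,\qquad \divop u=0.
\end{equation}
Every such field is a stationary solution of the Euler equations, with pressure $-|u|^2/2$. The field is called \emph{strong} if the factor $f$ is a nonzero constant $\lambda$, and \emph{generalized} if $f$ is not constant. Strong Beltrami fields are flexible enough to have vortex lines and thin vortex tubes of any knot and link type \cite{EP1,EP2}. By contrast, for a generic nonconstant $f$ the only solution of \eqref{beltrami} is zero, even locally \cite{EP3}.

Enciso, Poyato and Soler \cite[Theorem 3.7]{EPS} showed that there are nonetheless many generalized Beltrami fields outside an obstacle. Their almost global stability theorem starts from a strong Beltrami field $u_0$ in an exterior domain $\Omega$ whose stream lines leave a patch $\Sigma$ of the boundary $S$ and later return to the obstacle. The field is the real part of a complex solution $v_0$ of $\curl v=\lambda v$ that satisfies
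\begin{equation}\label{rad}
\int_{|x|=R}|v|\,dS=o(R^2),\qquad \int_{|x|=R}|i\hat x\times v-v|\,dS=o(R)\qquad (R\to\infty),
\end{equation}
where $\hat x=x/|x|$. For every small function $\varphi^0$ supported in $\Sigma$, the theorem gives a Beltrami field close to $u_0$ whose factor equals $\lambda+\varphi^0$ on $\Sigma$. This field is the limit of the real parts $u_n=\Re v_n$ in the scheme
\begin{equation}\label{scheme}
\left\{\begin{array}{ll}
u_n\cdot\nabla\varphi_n=0 & \text{in }\Omega,\\
\varphi_n=\varphi^0 & \text{on }\Sigma,
\end{array}\right.\qquad
\left\{\begin{array}{ll}
\curl v_{n+1}-\lambda v_{n+1}=\varphi_nu_n & \text{in }\Omega,\\
(v_{n+1}-v_0)\cdot\eta=0 & \text{on }S,\\
v_{n+1}\text{ satisfies \eqref{rad}}, &
\end{array}\right.
\end{equation}
where $\eta$ is the unit normal. Schemes of this type go back to Grad and Rubin \cite{GR}. For $\lambda=0$ they were analyzed by Bineau \cite{Bineau} and, in exterior domains, by Kaiser, Neudert and von Wahl \cite{KNW}.

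The purpose of this paper is to give a short proof of that theorem (Theorem~\ref{main} below). Most of the work in \cite{EPS} goes into the second problem in \eqref{scheme}. A representation formula of Helmholtz--Hodge type turns it into an integral equation for the tangential trace of the field. Solving this equation in $C^{k+1,\alpha}$ then requires a long study of high order derivatives of singular kernels on $S$ and in $\Omega$.

We proceed differently. Given a scalar function $\psi$ on $S$, we solve the exterior Dirichlet problem for the Helmholtz equation, one Cartesian component at a time, with data $\psi\eta$. If $A$ is the solution, then $(\curl+\lambda)\curl A$ is a strong Beltrami field, and its normal component turns out to be
\[
\Lambda^2\psi+\text{compact terms},
\]
where $\Lambda$ is the scalar Dirichlet-to-Neumann map. As $\Lambda$ is invertible, this operator has index zero. Its kernel has dimension at most one, so every normal component with zero mean is attained. This settles existence and the H\"older estimates at once. No kernel has to be estimated. Moreover, no problem is posed inside the obstacle, so the hypothesis of \cite{EPS} on its Dirichlet eigenvalues is not needed.

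The first problem in \eqref{scheme} is solved in flow boxes whose two ends lie inside the obstacle. By regarding the parameter along a segment of vector fields as one more space variable, we get both the size of $\varphi_n$ and its Lipschitz dependence on $u_n$ from a single estimate. The contraction principle finishes the proof.

Two points in the statement of \cite{EPS} need a comment. First, the boundary condition of the scheme is displayed there as $v_{n+1}\cdot\eta=u_0\cdot\eta$. We use the condition that appears in their proof, which makes $v_0$ a fixed point when $\varphi^0=0$. Second, their hypotheses allow a stream line to graze $S$ before it enters the obstacle. We keep those hypotheses, and show that the perturbation of the factor is supported in the stream tube followed until it has penetrated the obstacle. If the lines return transversally, the tube can be cut at their first return, as asserted in \cite{EPS}. For grazing lines that one assertion can fail (Remark~\ref{grazing}). All the other conclusions are proved in either case.

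The paper is organized as follows. Section~\ref{S.linear} treats the linear elliptic problem, and Section~\ref{S.scheme} treats the transport problem and the limit. The application to knotted vortex tubes in \cite[Section 4]{EPS} is a consequence of the stability theorem and is not repeated here. Nor do we discuss the local result of \cite[Section 5]{EPS}.

\subsubsection*{Notation}
We fix an integer $k\geq0$, an exponent $\alpha\in(0,1)$ and $\lambda\in\RR\setminus\{0\}$, and we write $L=\curl-\lambda$. The obstacle $G$ is a bounded $C^{k+5}$ domain homeomorphic to a ball. Thus $S=\partial G$ is a sphere and $\Omega=\RR^3\setminus\overline G$ is connected. The normal $\eta$ points into $\Omega$. The patch $\Sigma\subset S$ is an open coordinate disk, parametrized up to its boundary, and functions with compact support in $\Sigma$ are extended by zero to $S$.

We denote by $\|\cdot\|_{m,\alpha}$ the $C^{m,\alpha}$ norm of a function over its whole domain, and we set
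\[
\|w\|_{\divop}=\|w\|_{k,\alpha}+\|\divop w\|_{k,\alpha}.
\]
Dot and cross products of complex vectors are bilinear. The letter $B$ stands for an open ball containing $\overline G$. Constants may depend on $k,\alpha,\lambda,G$ and $B$.

\section{The exterior Neumann problem through a scalar boundary potential}\label{S.linear}

In this section we solve $Lv=w$ in $\Omega$ with $v\cdot\eta=0$ on $S$. All functions are complex-valued.

The solvability of such problems is not new. Besides \cite{EPS}, the exterior Neumann problem for strong Beltrami fields was studied by V\"ansk\"a \cite{Vanska}. The Maxwell system with prescribed normal components was treated by Yee \cite{Yee}, Kress \cite{Kress} and Epstein and Greengard \cite{EG}. The last work uses layer potentials with scalar densities, and it was applied to Beltrami fields in \cite{EGO}. The device of producing Beltrami fields from solutions of the Helmholtz equation by means of $(\curl+\lambda)\curl$ goes back to Chandrasekhar and Kendall \cite{ChK}, and is also used in \cite{EP2}. On compact manifolds, Enciso and Valero \cite{EV} relate the boundary values of Beltrami fields to a Dirichlet-to-Neumann map on $1$-forms. We use none of these results. Our contribution is the choice of potential and the index count in Proposition~\ref{normal}.

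\subsection{Classical facts on the scalar Helmholtz equation}
Let $\Gamma_\lambda(x)=e^{i\lambda|x|}/(4\pi|x|)$, so that $-(\Delta+\lambda^2)\Gamma_\lambda$ is the Dirac mass. A function $p$ is \emph{outgoing} if $(\Delta+\lambda^2)p=0$ outside some ball and $\hat x\cdot\nabla p-i\lambda p=o(|x|^{-1})$ uniformly at infinity. A vector field is outgoing if its Cartesian components are. For instance, $\Gamma_\lambda*f$ is outgoing when $f$ has compact support. Green's representation outside a large sphere shows that the derivatives of an outgoing function $p$ are outgoing, and that
\begin{equation}\label{asym}
p=O(|x|^{-1}),\qquad \nabla p=i\lambda p\,\hat x+O(|x|^{-2}).
\end{equation}
The only other facts that we borrow from elliptic theory are the following.

\begin{theo}\label{scalar}
Let $2\leq m\leq k+3$.
\begin{enumerate}
\item[(a)] If $f\in C^{m-2,\alpha}(\RR^3)$ is supported in $B$, then $\|\Gamma_\lambda*f\|_{m,\alpha}\leq C\|f\|_{m-2,\alpha}$.
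\item[(b)] If $f\in C^{m-2,\alpha}(\bO)$ is supported in $\overline B$ and $g\in C^{m,\alpha}(S)$, there is a unique outgoing $p\in C^{m,\alpha}(\bO)$ with $(\Delta+\lambda^2)p=f$ in $\Omega$ and $p=g$ on $S$. The linear map $(f,g)\mapsto p$ is bounded. The same holds for the boundary condition $\partial_\eta p=g$, with $g\in C^{m-1,\alpha}(S)$.
\item[(c)] (Rellich) If $(\Delta+\lambda^2)p=0$ in $\Omega$ and $\int_{|x|=R}|p|^2\,dS\to0$ as $R\to\infty$, then $p=0$.
\end{enumerate}
\end{theo}

Rellich's lemma and the unique solvability of the exterior Dirichlet and Neumann problems, for every $\lambda$, are in \cite[Chapter 3]{CK}. One reduces to $f=0$ by means of (a), and to $\lambda>0$ by conjugation. The H\"older bounds on bounded sets are the Schauder estimates for the Laplacian \cite[Chapter 6]{GT}, \cite{ADN}, and near infinity they follow from Green's representation.

By (b), the Dirichlet-to-Neumann map $\Lambda:p|_S\mapsto\partial_\eta p|_S$, defined on the outgoing solutions of $(\Delta+\lambda^2)p=0$ in $\Omega$, is an isomorphism
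\begin{equation}\label{DN}
\Lambda:C^{m,\alpha}(S)\longrightarrow C^{m-1,\alpha}(S),\qquad 2\leq m\leq k+3.
\end{equation}

\subsection{Radiation conditions and uniqueness}
If $v$ is outgoing and $\curl v=\pm\lambda v$ near infinity, then \eqref{asym} gives
\begin{equation}\label{SMB}
v=O(|x|^{-1}),\qquad i\hat x\times v=\pm v+O(|x|^{-2}).
\end{equation}
For a compactly supported field $w$ on $\RR^3$ we use, as in \cite{EPS}, the outgoing field
\[
\cN w=(\curl+\lambda)(\Gamma_\lambda*w)+\lambda^{-1}\nabla(\Gamma_\lambda*\divop w).
\]
Since $\curl\curl=\nabla\divop-\Delta$, we have $L\cN w=w$. Since $\Gamma_\lambda$ is even, integration by parts gives $\int f\cdot\cN w=\int w\cdot\cN f$ for $f,w\in C_c^\infty(\RR^3,\CC^3)$.

\begin{lem}\label{outgoing}
Let $v$ be a $C^1$ solution of $Lv=0$ outside a ball. Then $v$ satisfies \eqref{rad} if and only if it is outgoing.
\end{lem}

\begin{proof}
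Outgoing solutions satisfy \eqref{rad} by \eqref{SMB}. Conversely, assume \eqref{rad}. The field $v$ solves the Helmholtz equation, so it is smooth. After multiplying by a cutoff we may assume that $v$ is smooth on $\RR^3$ and that $Lv$ has compact support. Let $f\in C_c^\infty(\RR^3,\CC^3)$ and $h=\cN f$. Then $\divop(v\times h)=h\cdot Lv-v\cdot f$, and
\[
2i\,\hat x\cdot(v\times h)=(i\hat x\times v-v)\cdot h-v\cdot(i\hat x\times h-h).
\]
By \eqref{rad} for $v$ and \eqref{SMB} for $h$, the integral of the right hand side over $|x|=R$ tends to zero. Hence $\int v\cdot f=\int Lv\cdot\cN f=\int\cN(Lv)\cdot f$. It follows that $v=\cN(Lv)$, which is outgoing.
\end{proof}

The next lemma is Yee's uniqueness theorem \cite{Yee} for Beltrami fields. We recall its proof by a flux argument, which also appears in \cite{EPS}. Both signs will be needed.

\begin{lem}\label{unique}
Let $v\in C^1(\bO,\CC^3)$ be outgoing, with $\curl v=\pm\lambda v$ in $\Omega$ and $v\cdot\eta=0$ on $S$. Then $v=0$.
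\end{lem}

\begin{proof}
Since $\eta\cdot\curl v=0$, the restriction of the form $v\cdot dx$ to the sphere $S$ is closed, so it equals $dq$ for some $q\in C^2(S)$. The field $v\times\overline v$ is divergence-free, and its flux through $S$ is $\int_Sdq\wedge d\overline q=0$. Therefore, by \eqref{SMB},
\[
0=\int_{|x|=R}i\hat x\cdot(v\times\overline v)\,dS=\pm\int_{|x|=R}|v|^2\,dS+O(R^{-1}).
\]
The components of $v$ solve the Helmholtz equation, so they vanish by Rellich's lemma.
\end{proof}

\subsection{Existence and H\"older estimates}
The following proposition is the core of the paper.

\begin{pro}\label{normal}
For each $g\in C^{k+1,\alpha}(S)$ with $\int_Sg\,dS=0$ there is an outgoing field $v\in C^{k+1,\alpha}(\bO,\CC^3)$ such that $Lv=0$ in $\Omega$, $v\cdot\eta=g$ on $S$ and $\|v\|_{k+1,\alpha}\leq C\|g\|_{k+1,\alpha}$.
\end{pro}

\begin{proof}
For $\psi\in C^{k+3,\alpha}(S)$, let $A\in C^{k+3,\alpha}(\bO,\CC^3)$ be the outgoing solution of
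\[
(\Delta+\lambda^2)A=0\ \text{ in }\Omega,\qquad A=\psi\eta\ \text{ on }S,
\]
and set
\begin{equation}\label{ansatz}
v_\psi=(\curl+\lambda)\curl A=\nabla\divop A+\lambda^2A+\lambda\curl A.
\end{equation}
This field is outgoing, $\|v_\psi\|_{k+1,\alpha}\leq C\|\psi\|_{k+3,\alpha}$, and $Lv_\psi=-(\Delta+\lambda^2)\curl A=0$. Consider the bounded operator
\[
M:C^{k+3,\alpha}(S)\longrightarrow C^{k+1,\alpha}(S),\qquad M\psi=v_\psi\cdot\eta.
\]
As $A$ has no tangential component on $S$, Stokes' theorem gives $\eta\cdot\curl A=0$. As $\divop A$ is an outgoing solution of the Helmholtz equation in $\Omega$, we obtain from \eqref{ansatz}
\begin{equation}\label{M}
M\psi=\Lambda(\divop A|_S)+\lambda^2\psi.
\end{equation}

\emph{Step 1: $M$ is Fredholm of index zero.} Let $\widetilde\eta\in C_c^{k+4}(B,\RR^3)$ extend $\eta$, and let $p$ be the outgoing solution of the Helmholtz equation in $\Omega$ with $p|_S=\psi$. The field $Z=A-p\widetilde\eta$ is outgoing, vanishes on $S$ and solves
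\[
(\Delta+\lambda^2)Z=-2(\nabla p\cdot\nabla)\widetilde\eta-p\,\Delta\widetilde\eta .
\]
The right hand side is supported in $B$ and is bounded in $C^{k+2}$ by $C\|\psi\|_{k+3,\alpha}$. It therefore depends compactly on $\psi$ as an element of $C^{k+1,\alpha}(\bO)$. By Theorem~\ref{scalar}(b), the map $\psi\mapsto Z$ is compact into $C^{k+3,\alpha}(\bO)$. Hence
\[
\divop A|_S=\Lambda\psi+K\psi,\qquad K\psi=(p\divop\widetilde\eta+\divop Z)|_S,
\]
with $K:C^{k+3,\alpha}(S)\to C^{k+2,\alpha}(S)$ compact. By \eqref{M}, $M=\Lambda^2+\Lambda K+\lambda^2I$. The first term is an isomorphism by \eqref{DN}, and the other two are compact.

\emph{Step 2: the kernel of $M$ has dimension at most one.} Suppose that $M\psi=0$. Lemma~\ref{unique} gives $v_\psi=0$, that is, $\curl(\curl A)=-\lambda\curl A$. Since $\eta\cdot\curl A=0$, the same lemma with the other sign gives $\curl A=0$. Now \eqref{ansatz} reads
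\[
\lambda^2A=-\nabla\divop A .
\]
As $A$ is normal to $S$, the function $\divop A$ is constant on $S$. If this constant is zero, then $\divop A=0$ in $\Omega$ by uniqueness for the Dirichlet problem, so $A=0$ and $\psi=0$. Thus the constant is an injective linear functional on $\ker M$.

\emph{Step 3: conclusion.} By Steps 1 and 2, the range of $M$ has codimension at most one. Each $v_\psi$ is a curl, so the range is contained in the hyperplane of functions with zero mean. It therefore equals that hyperplane. By the open mapping theorem we can solve $M\psi=g$ with $\|\psi\|_{k+3,\alpha}\leq C\|g\|_{k+1,\alpha}$, and we take $v=v_\psi$.
\end{proof}

\begin{theo}\label{linear}
Let $w\in C_c^{k+1,\alpha}(B,\CC^3)$ be divergence-free in $\Omega$. There is a unique field $v=\cR w\in C^1(\bO,\CC^3)$ that satisfies \eqref{rad} and
\[
Lv=w\ \text{ in }\Omega,\qquad v\cdot\eta=0\ \text{ on }S.
\]
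It is outgoing and divergence-free, it depends linearly on $w$, and $\|\cR w\|_{k+1,\alpha}\leq C\|w\|_{\divop}$.
\end{theo}

\begin{proof}
By Theorem~\ref{scalar}(a), $\|\cN w\|_{k+1,\alpha}\leq C\|w\|_{\divop}$. Since $\lambda\cN w=\curl\cN w-w$,
\[
\lambda\int_S\cN w\cdot\eta\,dS=-\int_Sw\cdot\eta\,dS=\int_\Omega\divop w\,dx=0.
\]
We obtain $v$ by subtracting from $\cN w$ the field given by Proposition~\ref{normal} for $g=\cN w\cdot\eta$. Lemma~\ref{outgoing} gives \eqref{rad}. Lemmas~\ref{outgoing} and~\ref{unique} give uniqueness, and hence linearity. Finally, $\lambda\divop v=-\divop w=0$ in $\Omega$.
\end{proof}

\section{Flow boxes and convergence of the iterative scheme}\label{S.scheme}

We now solve the transport problem in \eqref{scheme} and pass to the limit. The fields $u$ and the functions $\varphi$ are real-valued, and constants may also depend on $u_0$ and its stream tube.

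\subsection{Stream tubes and flow boxes}
Fix a bounded linear extension operator $u\mapsto\widetilde u$ from $C^{k+1,\alpha}(\bO,\RR^3)$ to $C^{k+1,\alpha}(\RR^3,\RR^3)$, and let $X_u(t,x)$ be the flow of $\widetilde u$. If $u\cdot\eta>0$ at $y\in S$, let $\tau_u(y)\in(0,\infty]$ be the first positive time at which $X_u(t,y)\in S$. The stream tube issuing from $\Sigma$ is
\[
\cT(\Sigma,u)=\{X_u(t,y):\ y\in\Sigma,\ 0<t<\tau_u(y)\}.
\]
Let $S_\delta$ be the boundary of $G_\delta=\{x\in G:\dist(x,S)>\delta\}$. Following \cite{EPS}, for $\rho_0,T,\delta>0$ we call $\cT(\Sigma,u)$ a \emph{$(\rho_0,T,\delta)$-stream tube} if
\begin{itemize}
\item $u\cdot\eta\geq\rho_0$ on $\Sigma$, and
\item for every $y\in\Sigma$, the curve $X_u(\cdot,y)$ meets both $S$ and $S_\delta$ at times in $(0,T/2)$.
\end{itemize}
We then write $\cT_\delta(\Sigma,u)$ for the union of the same curves, followed until they first reach $S_\delta$. We say that the tube is \emph{transversal} if $u\cdot\eta<0$ at $X_u(\tau_u(y),y)$ for all $y\in\overline\Sigma$.

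From now on, $u_0\in C^{k+1,\alpha}(\bO,\RR^3)$ is a fixed field for which $\cT(\Sigma,u_0)$ is a $(\rho_0,T,\delta)$-stream tube. Coordinate disks in $S$ are identified with round disks in the plane.

\begin{lem}\label{box}
For each $y_0\in\overline\Sigma$ there are a closed coordinate disk $U\subset S$ centered at $y_0$, times $a<0<b'<b$ and constants $r,c>0$ with the following property. If $\|u-u_0\|_{k+1,\alpha}\leq r$, the restriction $\phi_u$ of $X_u$ to $Q=[a,b]\times U$ satisfies:
\begin{enumerate}
\item[(i)] $|\phi_u(q)-\phi_u(q')|\geq c|q-q'|$ for all $q,q'\in Q$;
\item[(ii)] $\phi_u(t,y)\in G$ whenever $t<0$ or $t\geq b'$;
\item[(iii)] $\phi_u(t,y)\notin\overline\Sigma\cup S_{\delta/2}$ whenever $t\neq0$;
\item[(iv)] if the tube of $u_0$ is transversal, $\phi_u(t,y)\in G$ whenever $t>\tau_u(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $\gamma=X_{u_0}(\cdot,y_0)$ starts by entering $\Omega$, and by continuity in $y_0$ it reaches $S_\delta$ by time $T/2$. So $t_*=\inf\{t>0:\gamma(t)\in G\}$ is positive and finite. An orbit can arrive at $\overline\Sigma$ only from $G$, because $u_0\cdot\eta>0$ there. Hence $\gamma$ avoids $\overline\Sigma\cup S_{\delta/2}$ on $(0,t_*]$. Choose $b>t_*$ with $\gamma(b)\in G$, so close to $t_*$ that this remains true on $(0,b]$. Then choose $b'\in(t_*,b)$ with $\gamma([b',b])\subset G$.

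Since $\gamma(t)\neq y_0$ for $0<t\leq b$, the curve $\gamma$ is injective on $[a,b]$ if $|a|$ is small. The differential of $\phi_{u_0}$ is invertible at $(0,y_0)$, and hence at each $(t,y_0)$, because the flow consists of diffeomorphisms. So $\phi_{u_0}$ embeds $Q$ if $U$ is small. By Gronwall's lemma $\phi_u\to\phi_{u_0}$ in $C^1(Q)$ as $u\to u_0$. As $Q$ is convex, (i) holds for small $r$.

Since $u_0\cdot\eta>0$ at $y_0$, we can take $|a|$, $U$ and $r$ so small that $\phi_u(t,y)$ lies in $G\setminus S_{\delta/2}$ for $a\leq t<0$ and in $\Omega$ for $0<t\leq|a|$. What remains of (ii) and (iii) consists of open conditions on compact time intervals. They hold for $\gamma$, so they hold after shrinking $U$ and $r$.

In the transversal case $t_*=\tau_{u_0}(y_0)$. Let $d$ be the signed distance to $S$, positive in $\Omega$. When choosing $b$, we also require that $(d\circ\gamma)'<0$ on an interval $[t_1,b]$ with $0<t_1<t_*$. For small $U$ and $r$, each curve $\phi_u(\cdot,y)$ stays in $\Omega$ on $(0,t_1]$, and $d$ decreases strictly along it on $[t_1,b]$. This gives (iv).
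\end{proof}

\subsection{The transport problem}
We shall use the standard fact that, for $m\geq1$, the class $C^{m,\alpha}$ is preserved, with bounds, by three operations: composition, inversion of a map whose inverse is Lipschitz, and passing from a vector field $Y$ to its flow $X$ on a bounded time interval. This follows by induction on $m$ from the chain rule, from $D(\Phi^{-1})=(D\Phi)^{-1}\circ\Phi^{-1}$, and from Gronwall's lemma applied to $\partial_tD_xX=(DY\circ X)D_xX$.

Take a box $Q$ as in Lemma~\ref{box}. If $f\in C^{k+1,\alpha}(Q)$ is supported in the interior of $Q$, let $P_uf$ be the function $f\circ\phi_u^{-1}$, extended by zero to $\RR^3$. Notice that
\begin{equation}\label{dt}
\widetilde u\cdot\nabla P_uf=P_u(\partial_tf).
\end{equation}

\begin{lem}\label{push}
If $u$ and $u'$ are within distance $r/3$ of $u_0$ in $C^{k+1,\alpha}$, then
\[
\|P_uf\|_{k+1,\alpha}\leq C\|f\|_{k+1,\alpha},\qquad
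\|P_{u'}f-P_uf\|_{k,\alpha}\leq C\|f\|_{k+1,\alpha}\|u'-u\|_{k+1,\alpha}.
\]
\end{lem}

\begin{proof}
Write $u'=u+s_1h$, with $\|h\|_{k+1,\alpha}=2r/3$ and $s_1=\frac{3}{2r}\|u'-u\|_{k+1,\alpha}\leq1$. Lemma~\ref{box} applies to $u+sh$ for all $s\in[0,1]$. The vector field $(0,\widetilde u+s\widetilde h)$ on $[0,1]\times\RR^3$ has $C^{k+1,\alpha}$ norm at most $C$. Hence the same is true of the map
\[
\Phi(s,q)=(s,\phi_{u+sh}(q)),\qquad (s,q)\in[0,1]\times Q,
\]
which is a restriction of its flow. By (i), $\Phi^{-1}$ is uniformly Lipschitz. It follows that the function $H(s,x)=(P_{u+sh}f)(x)$ satisfies $\|H\|_{k+1,\alpha}\leq C\|f\|_{k+1,\alpha}$ on $[0,1]\times\RR^3$. Both estimates follow, since
\[
P_uf=H(0,\cdot),\qquad P_{u'}f-P_uf=\int_0^{s_1}\partial_sH(s,\cdot)\,ds.\qedhere
\]
\end{proof}

The iteration will take place in the complete metric space
\[
\cU_r=\big\{u\in C^{k+1,\alpha}(\bO,\RR^3):\ \|u-u_0\|_{k+1,\alpha}\leq r,\ \ \divop u=0,\ \ (u-u_0)\cdot\eta=0\text{ on }S\big\}.
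\]

\begin{pro}\label{transport}
There are $r,C>0$ and a ball $B$ such that $\cT(\Sigma,u)$ is a $(\rho_0,T,\delta/2)$-stream tube for all $u\in\cU_r$, and such that the following holds. Given $\varphi^0\in C_c^{k+1,\alpha}(\Sigma)$, one can assign to each $u\in\cU_r$ a function $\varphi_u\in C_c^{k+1,\alpha}(B)$ with these properties.
\begin{enumerate}
\item[(a)] $u\cdot\nabla\varphi_u=0$ in $\Omega$ and $\varphi_u=\varphi^0$ on $\Sigma$.
\item[(b)] The restriction of $\varphi_u$ to $\bO$ is supported in the closure of $\cT_{\delta/2}(\Sigma,u)$. If the tube of $u_0$ is transversal, it is the unique solution of (a) supported in the closure of $\cT(\Sigma,u)$.
\item[(c)] The field $w_u=\varphi_u\widetilde u$ is divergence-free in $\Omega$, and for all $u,u'\in\cU_r$,
\begin{align*}
\|w_u\|_{\divop}&\leq C\|\varphi^0\|_{k+1,\alpha},\\
\|w_{u'}-w_u\|_{\divop}+\|\varphi_{u'}-\varphi_u\|_{k,\alpha}&\leq C\|\varphi^0\|_{k+1,\alpha}\|u'-u\|_{k+1,\alpha}.
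\end{align*}
\end{enumerate}
\end{pro}

\begin{proof}
For small $r$, Gronwall's lemma gives $|X_u-X_{u_0}|<\delta/2$ on $[0,T/2]\times\Sigma$. Each curve $X_u(\cdot,y)$ with $y\in\Sigma$ therefore starts by entering $\Omega$ and lies in $G_{\delta/2}$ at some time before $T/2$. In between it crosses $S$ and $S_{\delta/2}$. This proves the first assertion.

Cover $\overline\Sigma$ by the interiors of finitely many disks $U_j$ from Lemma~\ref{box}, and mark the associated objects with the index $j$. Take $r\leq\min_jr_j/3$, and take $B$ containing $\overline G$ and all the sets $\phi^j_u(Q_j)$, $u\in\cU_r$. Choose functions $\chi_j\in C^{k+2}(S)$, supported in the interior of $U_j$, with $\sum_j\chi_j=1$ on $\overline\Sigma$. Choose $\theta_j\in C_c^\infty((a_j,b_j))$ equal to $1$ on $[0,b_j']$, and define
\[
f_j(t,y)=\theta_j(t)\chi_j(y)\varphi^0(y),\qquad \varphi_u=\sum_jP_u^jf_j .
\]
By \eqref{dt}, $\widetilde u\cdot\nabla\varphi_u=\sum_jP^j_u(\partial_tf_j)$, and this vanishes outside $G$ by (ii). By (iii), $P^j_uf_j=\chi_j\varphi^0$ on $\Sigma$. This proves (a).

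By (ii), a point of $\bO$ in the support of $\varphi_u$ has the form $\phi^j_u(t,y)$ with $y\in\Sigma$ and $t\geq0$. By (iii), the curve has not met $S_{\delta/2}$ by time $t$, and in the transversal case $t\leq\tau_u(y)$ by (iv). Any solution of (a) is constant along stream lines, so it is determined on $\cT(\Sigma,u)$. This proves (b).

Finally,
\[
\divop w_u=\sum_jP^j_u(\partial_tf_j)+\varphi_u\divop\widetilde u ,
\]
which vanishes in $\Omega$. Both $f_j$ and $\partial_tf_j=\theta_j'\chi_j\varphi^0$ have $C^{k+1,\alpha}$ norm at most $C\|\varphi^0\|_{k+1,\alpha}$. Since $C^{k,\alpha}$ is an algebra, (c) follows from Lemma~\ref{push}.
\end{proof}

\subsection{The stability theorem}

\begin{theo}\label{main}
Let $v_0\in C^{k+1,\alpha}(\bO,\CC^3)$ satisfy $\curl v_0=\lambda v_0$ and \eqref{rad}. Set $u_0=\Re v_0$, and suppose that $\cT(\Sigma,u_0)$ is a $(\rho_0,T,\delta)$-stream tube. For every $\varepsilon_0>0$ there is $\delta_0>0$ such that the following holds for all $\varphi^0\in C_c^{k+1,\alpha}(\Sigma)$ with $\|\varphi^0\|_{k+1,\alpha}<\delta_0$.
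\begin{enumerate}
\item The scheme \eqref{scheme}, with the transport problem solved by Proposition~\ref{transport}, determines unique sequences $v_n$ and $\varphi_n$ of class $C^{k+1,\alpha}(\bO)$. They have limits
\[
u_n=\Re v_n\to u\ \text{ in }C^{k+1,\alpha}(\bO,\RR^3),\qquad \varphi_n\to\varphi\ \text{ in }C^{k,\alpha}(\bO).
\]
\item The limits satisfy
\[
\left\{\begin{array}{ll}
\curl u=(\lambda+\varphi)u,\quad \divop u=0 & \text{in }\Omega,\\
u\cdot\eta=u_0\cdot\eta & \text{on }S,\\
\varphi=\varphi^0 & \text{on }\Sigma.
\end{array}\right.
\]
\item We have $u=O(|x|^{-1})$ at infinity, $\cT(\Sigma,u)$ is a $(\rho_0,T,\delta/2)$-stream tube, and
\[
\|u-u_0\|_{k+1,\alpha}\leq\varepsilon_0\min\big\{\|u\|_{k+1,\alpha},\|u_0\|_{k+1,\alpha}\big\}.
\]
\item The function $\varphi$ belongs to $C^{k+1,\alpha}(\bO)$ and has compact support in the closure of $\cT_{\delta/2}(\Sigma,u)$. If the tube of $u_0$ is transversal, its support lies in the closure of $\cT(\Sigma,u)$.
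\end{enumerate}
\end{theo}

\begin{proof}
Take $r$ and $B$ from Proposition~\ref{transport}, and decrease $r$ so that $r\leq\frac{\varepsilon_0}{1+\varepsilon_0}\|u_0\|_{k+1,\alpha}$. Then every $u\in\cU_r$ satisfies the inequality in (3). For $u\in\cU_r$ set
\[
F(u)=u_0+\Re\,\cR w_u .
\]
By Theorem~\ref{linear}, $F(u)$ is divergence-free and has the same normal component as $u_0$. Combining that theorem with Proposition~\ref{transport}(c), we get
\begin{align*}
\|F(u)-u_0\|_{k+1,\alpha}&\leq C\|\varphi^0\|_{k+1,\alpha},\\
\|F(u')-F(u)\|_{k+1,\alpha}&\leq C\|\varphi^0\|_{k+1,\alpha}\|u'-u\|_{k+1,\alpha}.
\end{align*}
Choose $\delta_0$ with $C\delta_0\leq\min\{r,1/2\}$. Then $F$ is a contraction of $\cU_r$.

We have $u_0\in\cU_r$. If $u_n\in\cU_r$, then $\varphi_n=\varphi_{u_n}|_{\bO}$, and by Theorem~\ref{linear} the only solution of the second problem in \eqref{scheme} is $v_{n+1}=v_0+\cR w_{u_n}$. Hence $u_{n+1}=F(u_n)$. The sequence $u_n$ thus converges to the fixed point $u$ of $F$. By Proposition~\ref{transport}(c), $\varphi_n$ converges in $C^{k,\alpha}$ to $\varphi=\varphi_u|_{\bO}$. This proves (1).

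Applying $L$ to $u=\Re(v_0+\cR w_u)$ gives $Lu=\varphi u$. The field $v_0$ is outgoing by Lemma~\ref{outgoing}, and so is $\cR w_u$, whence $u=O(|x|^{-1})$. The remaining assertions follow from $u\in\cU_r$ and Proposition~\ref{transport}.
\end{proof}

\begin{rem}\label{grazing}
The last assertion of (4) can fail without transversality, however the transport problem is solved. Let $d$ be the signed distance to $S$. Suppose that the stream line $\gamma$ of $u_0$ through some $y_0\in\Sigma$ first meets $S$ at a time $t_1$ at which $d\circ\gamma$ has a nondegenerate minimum. One obtains a $(\rho_0,T,\delta)$-stream tube of this kind from a transversal one by attaching to $G$ a finger whose tip touches $\gamma$, and then shrinking $\Sigma$ and $\delta$. A thin finger changes the Dirichlet eigenvalues of $G$ as little as we wish, so the hypotheses of \cite{EPS} allow this situation.

Take $\varphi^0$ equal to a small constant $\kappa\neq0$ near $y_0$, fix $t_2$ slightly larger than $t_1$, and let $y$ range over a small disk around $y_0$. The map $(t,y)\mapsto d(X_{u_0}(t,y))$ is a submersion near $(t_1,y_0)$, and its $t$-derivative vanishes at that point. So some of the lines miss $\overline G$ during $(0,t_2]$, while others dip into $G$. Both kinds persist for $u$ close to $u_0$, and every line that merely touches $S$ is a limit of dipping lines.

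Now let $\varphi$ be continuous, constant along the stream lines of $u$, equal to $\varphi^0$ on $\Sigma$, and supported in the closure of $\cT(\Sigma,u)$. On a line that misses $\overline G$ we have $\varphi(X_u(t_2,y))=\kappa$. On a dipping line we have $\varphi(X_u(t_2,y))=0$, because the backward orbits of all nearby points first meet $S$ close to $\gamma(t_1)\notin\overline\Sigma$. Thus a continuous function on a disk takes exactly two values, which is impossible.
\end{rem}

\end{document}
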